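# Two-dimensional growth-fragmentations in Brownian cone excursions of every obtuse angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Silva, Powell and Watson found a growth-fragmentation in the Brownian excursion in a cone of angle 2π/3. They conjectured that other angles give a two-dimensional growth-fragmentation. We prove this for every angle in (π/2, π) and determine the law of the process. Its splitting rates involve the Lévy measure of Le Gall's stable process of cone points, which we compute for all these angles. We also show that the total lengths split autonomously only at the angle 2π/3.

## 1. Introduction

### 1.1 Setting

Fix θ ∈ (π/2, π) and put α = π/θ ∈ (1,2). Let Q = (0,∞)², let ∂ be the union of the two open half-axes, and write |z| = z₁+z₂. Let B be a two-sided planar Brownian motion with B₀ = 0 and, for t ≥ 0,
$$\mathbb E\, e^{-uB^1_t-vB^2_t}=e^{tq(u,v)},\qquad q(u,v)=\frac{u^2+v^2-2uv\cos\theta}{\sin\theta}.$$
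This is the covariance used in [DPW]. We reverse their direction of time, so excursions start at the apex.

For a continuous path ω, call s an *ancestor* of u, written s ≺ u, if s < u and ω(r) − ω(s) ∈ Q for all r ∈ (s,u]. The cone-free times after t are
$$F_t=\{u\ge t:\ u\text{ has no ancestor in }[t,u)\}.$$
The *label* of an interval K = (s,u) is ω(u) − ω(s). We write $\omega_K=\omega[s,u]$ for the subpath on K, translated to start from the origin at time 0.

We use two known facts. Both are reviewed in [DPW, §3].

**(F1)** [DMS] For B, the set F₀ is regenerative, and its inverse local time τ is an α/2-stable subordinator. The subpaths $B[\tau_{a-},\tau_a]$, called *bubbles*, form a Poisson point process with intensity $\mathsf n$. The coordinates of X = B∘τ are independent spectrally positive α-stable processes.

We normalise τ by $\mathbb Ee^{-uX^i_a}=e^{au^\alpha}$. The Lévy measure ν(dw) of X is then carried by ∂, with density $\nu(x)=x^{-1-\alpha}/\Gamma(-\alpha)$ on each half-axis.

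**(F2)** [LG] The closure of {r > 0 : −r ≺ 0} is regenerative, and its inverse local time σ is a (1−α/2)-stable subordinator. The subpaths $B[-\sigma_s,-\sigma_{s-}]$, called *beads*, form a Poisson point process with intensity $\mathsf m$. The process $\Xi_s=-B(-\sigma_s)$ is strictly (2−α)-stable, with increasing coordinates.

Let $P^z$ be $\mathsf n$ (for z ∈ ∂) or $\mathsf m$ (for z ∈ Q) conditioned on the endpoint z. For z ∈ ∂ this is the cone excursion of [DPW].

For a path ω on [0,ζ] and u ∈ (0,ζ], put $d(u)=\sup(\{s:s\prec u\}\cup\{0\})$ and $J_u=(d(u),u)$. The *depth* of u is the local time of $F_u$:
$$D(u)=\limsup_{\varepsilon\to0}\frac{\#\{\text{components of }[u,\zeta]\setminus F_u\text{ longer than }\varepsilon\}}{\mathsf n(\zeta>\varepsilon)}.$$
The *cells at depth b* are the connected components of $\bigcup\{J_u:D(u)>b\}$. Let **Z**(b) be the multiset of their labels. These labels are the vectors $\mathcal Z^t(b)$ of [DPW], up to a constant factor in the local time; see (10).

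By the mating of trees [DMS, AG] and the dictionary in [DPW, §1.2], **Z** lists the left and right boundary lengths in the branching SLE$_{\kappa'}$ exploration of a quantum disc, with κ′ = 4α ∈ (4,8). Our proofs do not use this interpretation.

### 1.2 Previous results

The main theorem of Da Silva, Powell and Watson [DPW] concerns θ = 2π/3. It identifies the scalar process |**Z**| with the growth-fragmentation $\mathbf X^{3/2}$ of Bertoin, Curien and Kortchemski [BCK]. For that angle they also compute the Lévy measure of (σ,Ξ), answering a question of Le Gall [LG, p. 613] in one case. They conjecture [DPW, §1.4] that for general θ the process **Z** is a two-dimensional version of a growth-fragmentation. Gross, Kammerer and Klausen [GKK] recently gave a discrete counterpart of the case 2π/3, and note that the question for other models was left open.

There are several related results.

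- Aïdékon and Da Silva [AD] treated the half-plane.
- Gwynne and Miller [GM] described a chordal SLE₆ branch by weighting two stable processes by $|z|^{-5/2}$.
- Miller, Sheffield and Werner [MSW] found scalar growth-fragmentations in a different exploration, that of CLE carpets.
- Da Silva and Pardo [DP] studied vector-valued growth-fragmentations in half-spaces.

### 1.3 New results

Define
$$k(t)=\frac{|\sin\pi\alpha|}{\sin\theta}\,\frac{t^\alpha(t^2+2t\cos\theta+1)}{t^{2\alpha}+2t^\alpha\cos\pi\alpha+1},\qquad g(x)=\frac{x^{2\alpha-3}}{\Gamma(2\alpha-2)\sin\theta},$$
$$p(l,r)=\frac1{\pi\Gamma(\alpha-1)\,l^2}\int_0^{r/l}k''(t)\,(r-tl)^{\alpha-2}\,dt,\qquad (l,r)\in Q,\tag{1}$$
and p = 0 outside Q.

**Theorem A.** *With σ normalised as in Lemma 1, the Lévy measure of Ξ is p(z)dz. On Q the function p is continuous, symmetric, strictly positive and homogeneous of degree α−4, and p(l,r) ∼ g(l)ν(r) as l/r → 0. For λ,u,v ≥ 0,*
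$$-\log\mathbb E\,e^{-\lambda\sigma_1-u\Xi^1_1-v\Xi^2_1}=\frac{q(u,v)-\lambda}{\psi_\lambda(u)+\psi_\lambda(v)},\qquad \psi_\lambda(u)=\sum_\pm\Big(\frac{u\pm\sqrt{u^2-\lambda/\sin\theta}}2\Big)^{\alpha},\tag{2}$$
*with principal powers, and with 0/0 resolved by continuity.*

Transforms of the lengths and areas of quantum discs are known from Liouville theory [ARSZ], and (2) could presumably be obtained that way too. Our main result is Theorem B, which needs some definitions.

A *cell process* is a family of laws $(\mathbb Q_z)_{z\in Q\cup\partial}$ of a càdlàg process $(Z_b)_{0\le b<\eta}$ with Z₀ = z and η > 0. Its values, its left limits and the negatives of its jumps must lie in Q ∪ ∂. The growth-fragmentation that it drives is built as in [Ber]: each jump $Z_{b-}-Z_b=w$ starts an independent child with law $\mathbb Q_w$, and the children reproduce in the same way.

Call a path γ *admissible* if $|\gamma_c|>\frac12|\gamma_{c-}|$ at all times c. Define
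$$\rho(y,dw)=\frac{p(y-w)}{p(y)}\,\nu(dw)\quad(y\in Q),\qquad \rho(y,\cdot)=0\quad(y\in\partial).$$

To each starting point z we attach a domain $E_z$, a reference process $\hat Z$, and a weight $h_z$ on Q (set to zero elsewhere).

* **Interior points.** For z ∈ Q, let $E_z=Q$, $\hat Z=z-X$ and $h_z(y)=p(y)/p(z)$.
* **Boundary points.** For z = (0,r), let $E_z=[0,\infty)\times(0,\infty)$ and $h_z(y)=p(y)/(g(y_1)\nu(r))$. Let $\Pi_l$ be the law of the time reversal of l+X¹ stopped on hitting 0. Independently of X², take a Poisson point process of triples (l,m,e), indexed by s ≥ 0, with intensity $p(l,m)\,dl\,dm\,\Pi_l(de)$. Let L be the concatenation of the paths e, so that L drops from l to 0 at the end of each. Put $\hat Z=(L,R)$, where
$$R_b=r-X^2_b-\sum\{m:\ \text{the path } e\text{ has been completed by time }b\}.$$
For z = (l,0), exchange the coordinates.

**Theorem B.** *Let θ ∈ (π/2, π). There is a unique cell process such that the following holds for all z and all functionals F,G ≥ 0. Under $\mathbb Q_z$, let T be the minimum of η and the exit time from $E_z$. Then*
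$$\mathbb Q_z\int_0^TF(Z|_{[0,b]})\,db=\mathbb E\int_0^\infty F(\hat Z|_{[0,b]})\,h_z(\hat Z_b)\,\mathbf 1\{\hat Z|_{[0,b]}\text{ is admissible and stays in }E_z\}\,db,\tag{3}$$
$$\mathbb Q_z\big[F(Z|_{[0,T)})\,G(Z_{T+\cdot});\,T<\eta\big]=\mathbb Q_z\int_0^TF(Z|_{[0,b)})\int_{w\notin E_z,\ |w|>|Z_b|/2}\rho(Z_b,dw)\,\mathbb Q_w[G]\,db.\tag{4}$$
*This process is Markov and self-similar with index α. Almost surely η < ∞ and $Z_{\eta-}=0$.*

*For every z ∈ ∂, and almost every z ∈ Q, the process **Z** under $P^z$ is the growth-fragmentation driven by this cell process. A cell with label y splits into cells with labels w and y−w at rate ρ(y,dw), in the sense of (15). The whole system dies out at a finite depth.*

This proves the conjecture of [DPW]. At θ = 2π/3 it gives the joint law of the two coordinates whose sum is described there.

Both coordinates are needed at all other angles. Say that *lengths split autonomously* if, given the total lengths of its ancestors, a cell of total length y splits in proportions {x,1−x} at rate $y^{-\alpha}\Lambda(dx)$, for one fixed measure Λ. The precise condition is (16). By the compensation formula, it holds in any growth-fragmentation driven by a positive self-similar Markov process of index α.

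**Theorem C.** *Under $P^{(0,1)}$, lengths split autonomously if and only if θ = 2π/3.*

The process Y below and formula (7) come from [DPW, §§3.4, 4.2]. Passing from a typical branch to the locally largest one follows [LGR, AD, DPW]. Lemma 1 is modelled on the excursion proof of the Wiener–Hopf factorisation [GP]. The argument of [DPW] relies on |Y| being Markov. We instead reverse the two-dimensional process Y, including its visits to the axes.

**Convention.** Brownian scaling multiplies labels by c and depths by $c^\alpha$. It maps $\mathsf n$ and $\mathsf m$ to multiples of themselves, and we choose the laws $P^z$ to be covariant under it. A scale-invariant statement that holds for almost every z therefore holds for *every* z ∈ ∂, and for all z ∈ Q outside a null cone.

## 2. A factorisation of the Brownian path

Let $I_a$ be the coordinatewise infimum of X on [0,a]. It is continuous, and it equals the infimum of B on $[0,\tau_a]$. For a starting point $y\in\overline Q$, define
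$$S_a=\inf\{s:y+\Xi_s+I_a\in Q\},\quad A_s=\inf\{a:y+\Xi_s+I_a\notin Q\},\quad Y_a=y+X_a+\Xi(S_a).$$
We indicate y by writing $\mathbb E_y$; otherwise y = 0.

The coordinates of Ξ are strictly increasing, so S is continuous. For s > 0 we have $S_a\ge s$ if and only if $a\ge A_{s-}$. If s is fixed, or is a function of Ξ, then $A_s$ and $A_{s-}$ are downward passage times of X at independent levels. So almost surely X does not jump at these times, and hence neither does τ.

Let X′ and Ξ′ be the increments of X after a₀ and of Ξ after $S_{a_0}$. Build S′, A′, Y′ from them with starting point $Y_{a_0}$. Since $I_{a_0+a}=I_{a_0}\wedge(X_{a_0}+I'_a)$, we have, for a,s > 0,
$$S_{a_0+a}=S_{a_0}+S'_a,\qquad Y_{a_0+a}=Y'_a,\qquad A_{S_{a_0}+s}=a_0+A'_s.\tag{5}$$

For t > 0 let $G_t=\sup(F_0\cap[0,t])$. Define
$$\mathsf U=\int_0^\infty\mathrm{Law}(B[0,\tau_a])\,da,\qquad \mathsf V=\int_0^\infty\mathrm{Law}(B[-\sigma_s,0])\,ds.$$

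**Lemma 1.** *One can normalise σ so that*
$$\int_0^\infty\mathrm{Law}\big(B[0,G_t],\,B[G_t,t]\big)\,dt=\mathsf U\otimes\mathsf V\tag{6}$$
*and, for every functional f ≥ 0 of a path with a marked time,*
$$\mathsf m\int_0^\zeta f(\omega,t)\,dt=\mathbb E\int_0^\infty f\big(B[-\sigma(S_a),\tau_a],\ \sigma(S_a)\big)\,da,\tag{7}$$
$$\mathsf n\int_0^\zeta f(\omega,t)\,dt=\mathbb E\int_0^\infty f\big(B[-\sigma_s,\tau(A_s)],\ \sigma_s\big)\,ds.\tag{8}$$

*Proof.* The relation ≺ is transitive, and a decreasing limit of ancestors of t is an ancestor of t. So almost surely $G_t$ is also the earliest ancestor of t in [0,t].

Put $\mathsf n^-=\mathsf n\int_0^\zeta\delta_{\omega[0,t]}\,dt$ and $\mathsf m^+=\mathsf m\int_0^\zeta\delta_{\omega[t,\zeta]}\,dt$. The compensation formula for the bubbles after time 0 shows that the left side of (6) equals $\mathsf U\otimes\mathsf n^-$. The compensation formula for the beads before time t shows that it equals $\mathsf m^+\otimes\mathsf V$.

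In both products, $e^{-\text{total duration}}$ has integral 1. Hence $\mathsf m^+=c\,\mathsf U$ and $\mathsf n^-=c\,\mathsf V$ for some c ∈ (0,∞). A linear time change of σ makes c = 1, which proves (6).

Under $dt\otimes\mathbb P$, the paths before time 0 and after time t are Brownian and independent of the two pieces in (6).

The bubble straddling t consists of the second piece, continued until it leaves $B(G_t)+Q$. By compensation, its joint measure with the first piece is the product of $\mathsf U$ and the left side of (8). The exit time of $\Xi_s+B$ from Q is $\tau(A_s)$, so (8) follows.

Likewise, among the beads before t, the one straddling 0 consists of the first piece, continued backwards to the supremum of the ancestors of $G_t$. Its joint measure with the second piece is the product of the left side of (7) and $\mathsf V$. A time r < 0 is an ancestor of $\tau_a$ exactly when r ≺ 0 and $I_a-B_r\in Q$. The supremum of these times is $-\sigma(S_a)$, so (7) follows. ∎

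## 3. Proof of Theorem A

We prove everything except strict positivity, which is part of Lemma 5 and is not used before it.

Let $\Phi_\lambda(u,v)$ be the left side of (2), and let $\Psi_\lambda(u,v)=\log\mathbb Ee^{-\lambda\tau_1-uX_1^1-vX^2_1}$. For λ > q(u,v), taking Laplace transforms of duration and endpoint in (6) gives
$$\frac1{\lambda-q}=\int_0^\infty e^{a\Psi_\lambda}\,da\int_0^\infty e^{-s\Phi_\lambda}\,ds.$$
Thus $\Phi_\lambda\Psi_\lambda=q-\lambda$. By analyticity and continuity in λ, this holds for all λ ≥ 0. In particular,
$$\Phi_0(u,v)=\frac{q(u,v)}{u^\alpha+v^\alpha}.\tag{9}$$

**Inversion.** Let f(u) = Φ₀(u,1). The only zeros of $u^\alpha+1$ with |arg u| ≤ π are $e^{\pm i\theta}$. They are simple, and they are also zeros of q(u,1). So f is holomorphic on ℂ∖(−∞,0] and continuous up to each side of the cut.

Moreover $f(u)=O(|u|^{2-\alpha})$ at infinity, and Im f(−t+i0) = k(t). Cauchy's formula for (f(u)−f(0))/u gives
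$$f(u)=f(0)+\frac1\pi\int_0^\infty k(t)\Big(\frac1t-\frac1{t+u}\Big)dt.$$
By homogeneity,
$$-\partial_u^2\Phi_0(u,v)=\int_0^\infty l^2e^{-ul}\Big(\frac{v^{3-\alpha}}\pi\int_0^\infty k(t)e^{-tvl}\,dt\Big)dl.$$

On the other hand, k(0) = k′(0) = 0 and k″ is integrable. Formula (1) and two integrations by parts give
$$\int_0^\infty e^{-vr}p(l,r)\,dr=\frac{v^{1-\alpha}}{\pi l^2}\int_0^\infty k''(t)e^{-tvl}\,dt=\frac{v^{3-\alpha}}\pi\int_0^\infty k(t)e^{-tvl}\,dt.$$
So l²p has the absolutely convergent Laplace transform $-\partial_u^2\Phi_0$. This is also the Laplace transform of l² times the Lévy measure of Ξ. The Lévy measure therefore equals p(z)dz on {l > 0}. It does not charge the horizontal axis, and by symmetry it charges neither axis.

Continuity and homogeneity of p follow from (1). The function p is nonnegative and symmetric because the Lévy measure is. As t → 0,
$$k''(t)\sim\alpha(\alpha-1)\frac{|\sin\pi\alpha|}{\sin\theta}\,t^{\alpha-2}.$$
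A beta integral and the reflection formula then give p(1,r) ∼ ν(1)g(r) as r → 0. By symmetry and homogeneity, this is the stated asymptotic.

**The duration.** Under $P^{(0,x)}$, ζ is inverse gamma with shape α and scale x²/(4 sin θ) [AG, Theorem 1.2]. With $\mu=\sqrt{\lambda/\sin\theta}$, it follows that $\Psi_\lambda(u,v)=\tilde\psi(u)+\tilde\psi(v)$, where
$$\tilde\psi(u)=u^\alpha+\int_0^\infty e^{-ux}\Big(\frac{2(\mu x/2)^\alpha K_\alpha(\mu x)}{\Gamma(\alpha)}-1\Big)\nu(x)\,dx.$$
By scaling, take μ = 1. For |Re β| < 1 we have [GR, 6.611.3]
$$\int_0^\infty e^{-x\cosh t}K_\beta(x)\,dx=\frac{\pi\sinh\beta t}{\sin\pi\beta\,\sinh t}.$$
Differentiate in u = cosh t, and then continue analytically to β = α. This gives
$$\tilde\psi''(u)=2^{1-\alpha}\frac{d^2}{du^2}\cosh\alpha t=\psi_\lambda''(u).$$
Both $\tilde\psi(u)-u^\alpha$ and $\psi_\lambda(u)-u^\alpha$ tend to 0 at infinity. So the two functions agree for u > 1, and by analyticity for all u ≥ 0. This proves (2). ∎

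When α = 3/2, (9) equals $\frac2{\sqrt3}(u^{3/2}-v^{3/2})/(u-v)$. Integrating $1-e^{-ul-vr}$ against ν(l+r) shows that in this case $p(z)=\frac2{\sqrt3}\nu(|z|)$.

## 4. The structure of the cells

**Lemma 2.** *Almost surely, the following hold.*

1. *For y ∈ Q ∪ {0}, each jump of Y is of one of two kinds. Either it is a jump of X and $Y_{a-}\in Q$, or it is a jump $\Delta\Xi_s$ at time $a=A_{s-}$ and $Y_{a-}\notin Q$.*
2. *For y = 0 and a > 0: if $Y_{a-}\notin Q$, and $Y_{a'-}\in Q$ for all a′ > a close to a, then Y jumps at a.*
3. *For y = 0, both $Y_a$ and $Y_{a-}$ are nonzero for all a > 0.*

*Proof.* (1) We saw that the two kinds of jump never coincide. At time $A_{s-}$, one coordinate of $y+X+\Xi_{s-}$ vanishes. Also Y ≥ X−I coordinatewise, and $X_a-I_a\in Q$ almost surely for fixed a > 0. By compensation, $Y_{a-}\in Q$ at all jump times of X.

(2) Choose a rational a′ > a close to a. A stable subordinator passes an independent positive level by a jump, with positive overshoot. Hence $s=S_{a'}$ is a jump time of Ξ, and $\Xi_s+I_{a'}\in Q$. The left limits of Y therefore lie in Q on $(A_{s-},a']$, but not at $A_{s-}$. So $a=A_{s-}$.

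(3) Otherwise both halves of B reach a common point x ∈ −Q without leaving $x+\overline Q$. A linear map sends B to a standard Brownian motion and Q to a cone of angle θ. In that cone, $r^{-\alpha}\sin\alpha\varphi$ is positive and harmonic.

By optional stopping, v+B reaches [ε,2ε]² before leaving Q with probability $O(\varepsilon^\alpha)$, uniformly for v in a compact subset of Q. The two halves of B are independent. A union bound over the points v of εℤ² in that compact set gives $O(\varepsilon^{2\alpha-2})$, which tends to 0. ∎

**Lemma 3.** *For $\mathsf n$-almost every and $\mathsf m$-almost every ω, statements (i)–(iii) hold for almost every t, and (iv) holds. We call such times t regular.*

*(i) There is a cell $K_b\ni t$ at depth b exactly when b < D(t), and 0 < D(t) < ∞. We have K₀ = (0,ζ), and $K_b$ shrinks to {t} as b ↑ D(t). The labels form a càdlàg path with values and left limits in Q ∪ ∂. This path can pass from an interval of time spent in Q to ∂ only by a jump.*

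*(ii) Each jump time c is a split: one point cuts the interior of $\bigcap_{b<c}K_b$ into two cells at depth c, namely $K_c$ and its sibling. One of the two labels is in ∂ and the other is in Q. For each b, the cell $K_b$ and the siblings of depth at most b cover (0,ζ) up to a null set.*

*(iii) Let K be the sibling at depth c, or let $K=K_c$ with c not a jump time. The cells of ω in K at depth c+b are the cells of $\omega_K$ at depth b.*

*(iv) There are no cells at large depths.*

*Proof.* Suppose s ≺ v and s < u < v. Then s ≺ u. This has two consequences.

- If $u\in F_t$, then $F_u=F_t\cap[u,\zeta]$.
- The intervals $J_u$ are nested or disjoint. So $K_b$ is the union of the $J_u\ni t$ with D(u) > b.

Use (7) or (8) to realise ω as a subpath of B, with the marked time at 0. Let H be a in (7) and $A_s$ in (8).

We have $0\in J_u$ exactly when $u\in F_0\setminus\{0\}$, that is, when $u\in\{\tau_{a-},\tau_a\}$ for some a ∈ (0,H]. In that case $d(u)=-\sigma(S_a)$, and D(u) = H−a by the law of large numbers. Put $N_a=(-\sigma(S_a),\tau_a)$ and $N_{a-}=\bigcup_{a'<a}N_{a'}$. Then D(0) = H and
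$$K_b=N_{(H-b)-},\qquad\text{with label }Y_{(H-b)-}.\tag{10}$$
Almost surely $N_{H-}=N_H$, so (i) follows from Lemma 2.

Each jump of N adds either one bubble on the right or one bead on the left. These pieces fill $N_H$ up to a null set, because τ and σ have no drift. For (ii) and (iii), let K = (s,u) be the piece added at time a, or $N_a$ itself, and put c = H−a. We claim that

- u has no ancestor in K;
- $J_v\subset K$ for all v ∈ K;
- D(u) = c, as a true limit.

For a bubble, this follows from $u=\tau_a\in F_0$ and from s ≺ v for v ∈ K. For $N_a=J_{\tau_a}$, it follows from nesting. For a bead, u ≺ 0, so the ancestors of u are the ancestors of 0 before u, and $K=J_u$. In this case $\tau_a$ is the exit time from $B_u+Q$ after u. So $F_u=\{u\}\cup F_{\tau_a}$ and D(u) = c.

It follows that, for v ∈ K, the interval $J_v$ is the same in ω and in $\omega_K$, while the two depths of v differ by c. If v ∉ K and $J_v$ meets K, then $v\in F_u$, so D(v) ≤ c. Hence the cells at depth c+b that meet K are exactly the cells of $\omega_K$ at depth b.

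By (i), applied to the bubble or bead $\omega_K$, an added piece K is itself a cell at depth c. This proves (ii) and (iii).

For (iv), put $\delta_n=2^{-n}$ and $a_n=\delta_n^{\alpha/4}$. Call a regular t *n-bad* if $D(t)>a_n$ and $\mathrm{Leb}(K_{D(t)-a_n})\le\delta_n$. By (7) and (8), the integral of Leb{n-bad times} over {ζ ≤ C} is at most
$$C'\,\mathbb P(\tau_{a_n}\le\delta_n)\le C'e\,\mathbb Ee^{-\tau_{a_n}/\delta_n}=C'\exp(1-c'2^{n\alpha/4}).$$
So almost everywhere there is an n₀ such that Leb{n-bad times} < $\delta_{n+1}$ for all n ≥ n₀.

Suppose that, along a line of descent, the Lebesgue measure of the cell stays in $[\delta_{n+1},\delta_n]$ over a range of depths longer than $a_n$. Then all regular times in a cell near the end of that range are n-bad. This is impossible for n ≥ n₀. Cells of measure at least $\delta_{n_0}$ contain one of finitely many regular times, so their depths are bounded. Since $\sum a_n<\infty$, (iv) follows. ∎

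The *history* $\gamma^K$ of a cell K at depth b is the path of labels of the cells containing K at depths in [0,b]. We write $\gamma_*$ for the final value of a history γ.

By Lemma 3(ii), two distinct cells at the same depth descend from the two halves of one split. So at each depth at most one cell has an admissible history, and at most one has a history that stays in Q.

For the same reason, each cell has a unique maximal admissible continuation. By right-continuity, this continuation lives on a nonempty half-open interval of depths. For the initial cell we denote its labels by $(Z^*_b)_{b<\eta}$.

## 5. The mean measure of histories

Define
$$M_z=E^z\int_0^\infty db\sum_{K\text{ at depth }b}\delta_{\gamma^K},\qquad \overleftarrow Y^a=(Y_{(a-c)-})_{0\le c\le a},\quad Y_{0-}=y.$$

**Lemma 4.** *For all F ≥ 0,*
$$\int_Qp(z)M_z(F)\,dz=\int_Qp(y)\,dy\int_0^\infty\mathbb E_yF(\overleftarrow Y^a)\,da,\tag{11}$$
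$$\int_\partial\nu(dz)M_z(F)=\int_Qp(y)\,dy\int_0^\infty\mathbb E_yF(\overleftarrow Y^{A_s})\,ds.\tag{12}$$
*Under $\mathsf m\int db\sum_K$ or $\mathsf n\int db\sum_K$, condition on the history. Then $\omega_K$ and the subpaths on the siblings along the history are independent, each with law $P^w$ for its label w. Those labels that lie in Q avoid any given Lebesgue-null set.*

*Proof.* Write the sum over cells as an integral over t with weight $1/\mathrm{Leb}(K_b)$. Apply Lemma 1 and (10), and substitute a₀ = H−b. The other integration variable is then a > a₀ for $\mathsf m$. For $\mathsf n$ it is $s>S_{a_0}$, up to a null set.

For almost every a₀ we have $N_{a_0-}=N_{a_0}$. The time $\tau_{a_0}$ is a stopping time for the forward half of B. Given that half, $\sigma(S_{a_0})$ is a stopping time for the backward half. So the two parts of B outside $N_{a_0}$ form a two-sided Brownian motion B′ independent of $B_{N_{a_0}}$. By (7),
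$$\int_0^\infty\mathbb E\big[f(B_{N_{a_0}})/\mathrm{Leb}(N_{a_0})\big]\,da_0=\mathsf m(f)=\int_Qp(y)P^y(f)\,dy.$$

By (5), the history is the reversal of Y′, started from $y=Y_{a_0}$. It is run for time a−a₀ in the first case, and up to $A'_{s-S_{a_0}}$ in the second. This gives (11) and (12).

The siblings are bubbles and beads of B′. Given X′ and Ξ′, they are independent with the stated laws, by the marking property of Poisson processes. The last assertion holds because Ξ has an absolutely continuous Lévy measure. ∎

The measures (11) and (12) are σ-finite. For (12), note that $\mathrm{Leb}\{s:A_s\le n\}=S_n$, and that
$$\mathbb E_yS_n\le\mathbb E_0S_n\le C\,\mathbb E|I^1_n|^{2-\alpha}<\infty.\tag{13}$$
We may therefore disintegrate over z. The next two lemmas show that
$$M_z[F;\ \gamma\text{ stays in }E_z]=\mathbb E\int_0^\infty F(\hat Z|_{[0,b]})\,h_z(\hat Z_b)\,\mathbf 1\{\hat Z|_{[0,b]}\text{ stays in }E_z\}\,db.\tag{14}$$

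**Lemma 5.** *The function p is strictly positive on Q and excessive for z−X killed on leaving Q. Formula (14) holds for almost every z ∈ Q.*

*Proof.* For y ∈ Q, the path $\overleftarrow Y^a$ stays in Q exactly when y+X does so up to time a, and then Y = y+X. The process $(X_a-X_{(a-c)-})_{c\le a}$ has the law of X on [0,a]. Substituting $z=y+X_a$ in (11) therefore gives (14) multiplied by p(z), for almost every z.

At most one history at each depth stays in Q. Hence
$$\phi(z,b):=\mathbb E[p(z-X_b);\ z-X\text{ stays in }Q\text{ on }[0,b]]\le p(z)$$
for almost every (z,b). By Fatou's lemma φ is lower semicontinuous. Since p is continuous, the inequality holds everywhere. Fatou's lemma also gives φ(z,b) → p(z) as b ↓ 0. So p is excessive.

By homogeneity, {p > 0} contains open sets arbitrarily close to the origin. With positive probability, the killed process reaches such a set in a short time by making one jump in each coordinate. Thus p(z) ≥ φ(z,b) > 0 for small b. ∎

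**Lemma 6.** *Formula (14) holds for every z ∈ ∂.*

*Proof.* By symmetry take z = (0,r). We evaluate (12) on histories whose second coordinate stays positive.

*Step 1: removing one constraint.* Let $S^i$ and $A^i$ be defined as S and A, using only coordinate i. Then $S=S^1\vee S^2$ and $A=A^1\wedge A^2$. Put $\tilde Y=y+X+\Xi\circ S^1$.

Suppose that $\inf_{[0,a]}\tilde Y^2>0$. Then $y_2+I^2+\Xi^2(S^1)>0$ on [0,a], so S² ≤ S¹ and $Y=\tilde Y$ there.

Conversely, suppose that $S^2_{a'}>S^1_{a'}$ for some a′ ≤ a. Choose a continuity point s′ of Ξ strictly between these values. Then Y² has left limit 0 at time $A^2_{s'}\le a'$. So $\inf_{[0,a]}Y^2>0$ also implies $Y=\tilde Y$ on [0,a].

On our event we may therefore replace $(Y,A_s)$ by $(\tilde Y,A^1_s)$ in (12).

*Step 2: reversing the first coordinate.* The process $\tilde Y^1$ first runs as y₁+X¹ until it hits 0. Then, for each jump (l,m) of Ξ on [0,s], it jumps from 0 to l and follows the increments of X¹ back to 0. Given Ξ, these descents are independent, by the strong Markov property.

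The descents fill $[0,A^1_s]$ up to a null set. Indeed, the passage-time process of X¹ is a driftless subordinator. It has no jump in the closed range of y₁+Ξ¹, which is an independent null set.

Reversing the order of a Poisson process on [0,s] preserves its law. So under $dy_1\,ds\,\mathbb P_y$, the reversed first coordinate consists of the marked excursions of L indexed by [0,s], followed by an independent final piece with measure $\int_0^\infty\Pi_x\,dx$.

Now consider $L|_{[0,b]}$ under $db\otimes\mathbb P$. By compensation it has the same description, except that its final piece is an initial segment of an excursion. Such a segment is the reversal of a final segment of a descent. By the Markov property of X¹, its measure is $\int\Pi_x\,\mathcal G(dx)$, where
$$\mathcal G(dx)=\int_Qp(l,m)\,dl\,dm\ \mathbb E\int_0^{T_l}\mathbf 1\{l+X^1_a\in dx\}\,da$$
and $T_l$ is the hitting time of 0 by l+X¹. Dynkin's formula gives
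$$\mathbb E\int_0^{T_l}e^{-u(l+X_a^1)}\,da=(1-e^{-ul})\,u^{-\alpha}.$$
By (9), $\mathcal G$ has Laplace transform $\Phi_0(u,0)u^{-\alpha}=u^{2-2\alpha}/\sin\theta$. Hence $\mathcal G(dx)=g(x)\,dx$. The reversed marked path thus has density $1/g(L_b)$ with respect to the measure of $L|_{[0,b]}$ and its completed marks under $db\otimes\mathbb P$.

*Step 3: the second coordinate.* The process X² is independent of everything in Step 2. Reverse it as in Lemma 5, and substitute $r=\tilde Y^2(A^1_s)$ for y₂. This substitution is a translation, and the reversed second coordinate becomes R. The weight p(y) in (12) becomes $p(\hat Z_b)$. We obtain
$$\int_0^\infty\nu(r)M_{(0,r)}[F;\gamma^2>0]\,dr=\int_0^\infty dr\ \mathbb E\int_0^\infty F(\hat Z|_{[0,b]})\frac{p(\hat Z_b)}{g(L_b)}\,\mathbf 1\{R>0\text{ on }[0,b]\}\,db.$$
This is (14) for almost every r, and hence for every r by scaling. ∎

We shall use the following observation.

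**(∗)** A σ-finite measure on paths with lifetime η > 0 is determined by the integrals of $\int_0^\eta F(Z|_{[0,b]})\,db$. To see this, take $F=\varepsilon^{-1}f(Z|_{[0,b_0]})\mathbf 1\{b_0<b\le b_0+\varepsilon\}$ and let ε ↓ 0. Monotone convergence recovers the integral of $f(Z|_{[0,b_0]})\mathbf 1\{\eta>b_0\}$. In our applications the measures are already σ-finite on the data at time 0, so these integrals determine them.

For a split, let γ be the history leading to it, ended at its left limit. Let $\gamma^\partial$ be the maximal admissible continuation of the half whose label is in ∂.

**Lemma 7.** *For every z ∈ ∂ and almost every z ∈ Q,*
$$E^z\sum_{\rm splits}F(\gamma,\gamma^\partial)=\int M_z(d\gamma)\int\rho(\gamma_*,dw)\,E^w[F(\gamma,Z^*)].\tag{15}$$
*In particular, almost surely no split has two halves of equal total length.*

*Proof.* In (11) or (12), sum over the jumps of the history into ∂. Write γ and γ′ for the parts of the history before and after the marked jump.

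By Lemma 2, the marked jump is a jump of Ξ, say of size v at time s₀. The Mecke formula replaces the sum by $ds_0\,p(v)\,dv$. Before this jump, Y runs up to time $A_{s_0}$ and ends at some w ∈ ∂. By (12), the reversal γ′ of that part has measure $\nu(dw)M_w(d\gamma')$.

After the jump, Y is an independent copy started from y′ = w+v, by (5) and the strong Markov property. The remaining variable, $a-A_{s_0}$ or s−s₀, has Lebesgue measure. Finally,
$$\nu(dw)\,p(v)\,dv=p(y')\,dy'\,\rho(y',dw).$$
Applying (11) or (12) once more and disintegrating over z, we find that (γ,γ′) has measure $M_z(d\gamma)\,\rho(\gamma_*,dw)\,M_w(d\gamma')$.

Restrict to admissible γ′ and use (∗) to obtain (15). The last assertion holds because ρ(y,·) does not charge {|w| = |y|/2}. ∎

## 6. Proof of Theorem B

**The admissible branch.** Restricting (14) to admissible histories shows that Z\* satisfies (3), for every z ∈ ∂ and almost every z ∈ Q. For w ∈ ∂, define $\mathbb Q_w$ as the law of Z\* under $P^w$.

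If Z\* left $E_z$ continuously before η, it would lie in Q just before leaving. Lemma 3(i) excludes this. So on {T < η} the exit occurs at a split whose larger half has label $w\in\partial\setminus E_z$. Restrict (15) to such splits, with γ admissible and contained in $E_z$. This gives (4).

By Lemma 3(iv), η < ∞. The cells of this branch shrink to a point. Otherwise they would all contain some regular time t, and Lemma 3(i) would force D(t) > η. As there are no ties, either the cell containing t at depth η or its sibling would then have an admissible history, which is a contradiction. Since ω is continuous, $Z^*_{\eta-}=0$.

**Existence for all starting points.** Let z ∈ Q. By Lemma 5, the Doob p-transform C of the killed process z−X is well defined. Define $\mathbb Q_z$ as follows. Follow C until it dies or until the first time T with $|C_T|\le|C_{T-}|/2$. In the second case, move to $w=C_{T-}-C_T\in\partial$ and continue with law $\mathbb Q_w$.

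Formula (3) holds by the definition of the Doob transform. For (4), apply the Doob transform formula at the stopping time T, and then the compensation formula for X. A jump w from y gets weight ν(dw)p(y−w)/p(y), as required.

**Uniqueness.** By (∗), formula (3) determines the law before T. Formula (4) determines its joint law with the event {T < η} and the point $Z_T$, and says that the process restarts there.

Successive restart points alternate between the two half-axes. Before η the path has nonzero left limits, so the restart times cannot accumulate before η. Hence (3) and (4) determine the law. The same argument shows that Z\* has law $\mathbb Q_z$ under $P^z$ for almost every z ∈ Q. Self-similarity follows from the construction.

**Branching.** Restrict Lemma 4 to admissible histories and disintegrate over z and b. We obtain a null cone 𝒩 ⊂ Q such that, for z ∈ (Q ∪ ∂)∖𝒩, the process Z\* has law $\mathbb Q_z$ and the following holds for almost every b.

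> On {b < η}, given $Z^*|_{[0,b]}$, the subpaths on the current cell and on the siblings born by depth b are independent, each with law $P^w$ for its label w.

By the last assertion of Lemma 4, we may enlarge 𝒩 countably many times so that these labels also avoid 𝒩 almost surely.

By Lemma 3(iii), the future of Z\* is the admissible branch of the subpath on the current cell. Letting b range over a suitable countable dense set, we conclude that, given all of Z\*, the sibling subpaths are independent with laws $P^{Z^*_{c-}-Z^*_c}$.

Repeat the construction inside each sibling. This produces the cell system driven by $(\mathbb Q_z)$. By Lemma 3(iii), its individuals alive at time b are distinct cells at depth b.

Conversely, consider any cell at depth b. Its history is càdlàg and bounded away from 0, so it has a finite number n of non-admissible jumps. If n = 0, the cell lies on the admissible branch. Otherwise, since there are no ties, its history enters a sibling of that branch at the first such jump. By induction, the cell is an individual of generation n. Thus **Z** is the growth-fragmentation driven by $(\mathbb Q_z)$. The splitting rate is (15), and extinction is Lemma 3(iv).

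**The Markov property.** For z ∈ ∂, the displayed independence statement gives the Markov property at almost every time b.

Now take any z ∈ Q and any b > 0. On {b < T}, use the Markov property of C. By (4), the law of $(T,Z_T)$ on {T < η} is absolutely continuous with respect to dc ν(dw). So on {T ≤ b < η}, the time b−T is almost surely one at which the Markov property holds under $\mathbb Q_{Z_T}$. The Markov property therefore holds at every time, from every z ∈ Q.

Finally, for z ∈ ∂ and any b > 0, first apply it at a good time ε < b. Since $Z_\varepsilon\in Q$ on {ε < η}, we can then apply it at time b−ε. ∎

For z ∈ 𝒩, the properties η < ∞ and $Z_{\eta-}=0$ follow from the Markov property at times ε ↓ 0, because $C_\varepsilon$ has a density and so avoids 𝒩.

## 7. Proof of Theorem C

Let f ≥ 0 be continuous, compactly supported in (0,1), and symmetric about 1/2. Autonomous splitting means that, for all such f and all functionals F ≥ 0 of the length history |γ|,
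$$E^z\sum_{\rm splits}F(|\gamma|)\,f\big(|\gamma^\partial_0|/|\gamma_*|\big)=\Lambda(f)\,M_z\big[F(|\gamma|)\,|\gamma_*|^{-\alpha}\big].\tag{16}$$
If this holds for z = (0,1), it holds for all z ∈ ∂ by scaling and symmetry. Put
$$\mathcal R(y)=|y|^\alpha\int\rho(y,dw)\,f(|w|/|y|),$$
which is homogeneous of degree 0. By (15), condition (16) is equivalent to
$$M_z[F(|\gamma|)\,\mathcal R(\gamma_*)]=\Lambda(f)\,M_z[F(|\gamma|)].\tag{17}$$

Suppose first that α = 3/2, so that p is proportional to $|z|^{-5/2}$. For |y| = 1,
$$\mathcal R(y)=\Big(\int_0^{y_1}+\int_0^{y_2}\Big)\nu(x)(1-x)^{-5/2}f(x)\,dx=\int_0^1\nu(x)(1-x)^{-5/2}f(x)\,dx,$$
because the integrand is symmetric. So (17) holds, and we recover the splitting rate of $\mathbf X^{3/2}$.

Conversely, assume (17). We compute Λ(f) in two ways.

*Small depths.* By Theorem A and 2α−3 > −1, the function $\mathcal R$ is bounded. As y → (0,1), only w on the vertical axis contribute, and $p(y_1,y_2-x)/p(y)\to(1-x)^{-1-\alpha}$ locally uniformly in x ∈ (0,1). Take $F=\varepsilon^{-1}\mathbf 1\{\text{admissible, of duration}\le\varepsilon\}$ and let ε ↓ 0. Right-continuity of Z\* at 0 gives
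$$\Lambda(f)=\int_0^1\nu(x)(1-x)^{-1-\alpha}f(x)\,dx.\tag{18}$$

*Large depths.* Take $F=\mathbf 1\{1\le|\gamma_*|\le2,\ \text{duration}\le n\}$ and integrate (17) against ν(dz). By (12),
$$\int_{1\le|y|\le2}p(y)\,\mathbb E_y[S_n]\,\big(\mathcal R(y)-\Lambda(f)\big)\,dy=0.$$
By scaling, $n^{-(2-\alpha)/\alpha}\,\mathbb E_yS_n=\mathbb E_{yn^{-1/\alpha}}S_1$. As n → ∞ this increases to $\mathbb E_0S_1$, which is positive, and finite by (13). So Λ(f) is the p-weighted average of $\mathcal R$ over {1 ≤ |y| ≤ 2}.

The images of p(z)dz and ν(dw) under |·| are $c\,x^{\alpha-3}dx$ and 2ν(x)dx. Substituting y = w+z in the average and then symmetrising, we get
$$\Lambda(f)=\int_0^12\nu(x)(1-x)^{\alpha-3}f(x)\,dx=\int_0^1\nu(x)(1-x)^{-1-\alpha}\big[x^{2\alpha-2}+(1-x)^{2\alpha-2}\big]f(x)\,dx.$$
Comparison with (18) forces $x^{2\alpha-2}+(1-x)^{2\alpha-2}=1$ on (0,1). Taking x = 1/2 gives α = 3/2. ∎

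## References

- [AD] E. Aïdékon, W. Da Silva, *Growth-fragmentation process embedded in a planar Brownian excursion*, Probab. Theory Related Fields 183 (2022).
- [AG] M. Ang, E. Gwynne, *Liouville quantum gravity surfaces with boundary as matings of trees*, Ann. Inst. H. Poincaré Probab. Statist. 57 (2021).
- [ARSZ] M. Ang, G. Remy, X. Sun, T. Zhu, *Derivation of all structure constants for boundary Liouville CFT*, arXiv:2305.18266.
- [BCK] J. Bertoin, N. Curien, I. Kortchemski, *Random planar maps and growth-fragmentations*, Ann. Probab. 46 (2018).
- [Ber] J. Bertoin, *Markovian growth-fragmentation processes*, Bernoulli 23 (2017).
- [DMS] B. Duplantier, J. Miller, S. Sheffield, *Liouville quantum gravity as a mating of trees*, Astérisque 427 (2021).
- [DP] W. Da Silva, J. C. Pardo, *Spatial growth-fragmentations and excursions from hyperplanes*, arXiv:2309.08459.
- [DPW] W. Da Silva, E. Powell, A. Watson, *Growth-fragmentations, Brownian cone excursions and SLE₆ explorations of a quantum disc*, arXiv:2501.03010.
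- [GKK] R. Gross, E. Kammerer, F. R. Klausen, *From Kreweras walks to branching perimeter processes of percolated triangulations*, arXiv:2607.28566.
- [GM] E. Gwynne, J. Miller, *Chordal SLE₆ explorations of a quantum disk*, arXiv:1701.05172.
- [GP] P. Greenwood, J. Pitman, *Fluctuation identities for Lévy processes and splitting at the maximum*, Adv. Appl. Probab. 12 (1980).
- [GR] I. S. Gradshteyn, I. M. Ryzhik, *Table of Integrals, Series, and Products*.
- [LG] J.-F. Le Gall, *Mouvement brownien, cônes et processus stables*, Probab. Theory Related Fields 76 (1987).
- [LGR] J.-F. Le Gall, A. Riera, *Growth-fragmentation processes in Brownian motion indexed by the Brownian tree*, Ann. Probab. 48 (2020).
- [MSW] J. Miller, S. Sheffield, W. Werner, *Simple conformal loop ensembles on Liouville quantum gravity*, arXiv:2002.05698.
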